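\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Spontaneous Pair Creation:\\ The Decay Law and Switching at Any Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A strong electric potential can lift a bound state out of the Dirac sea, across the spectral gap and into the positive continuum. If the particle does not follow the bound state back when the potential is removed, an electron-positron pair has been created. Pickl \cite{P} proved that for a fixed overcritical strength this happens with probability one in the adiabatic limit. For an undercritical strength the limit is zero \cite{N1}.

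This leaves two questions. What is the probability when the field is only slightly overcritical? And does the switching have to be slow at all? We show that one number governs both answers. Let $\mu(t)$ be the coupling and $\lambda_c$ its critical value. In the setting of \cite{P} the number is
\[
I=\int(\mu(t)-\lambda_c)_+^{3/2}\,dt .
\]
For switching of slowness $\eps$, the bound state survives with probability $e^{-\gamma I}+O(\eps^{1/4})$, uniformly in the switching function. For switching of any speed, jumps included, $n$ diving states give $n$ states of the sea that return to it with amplitude $O(I^{-1/2})$. The vacuum then persists with probability $O(I^{-n})$. The exponents $1/4$ and $1/2$ are optimal. The constants depend on the number of intervals on which $\mu$ is monotone, but not on the duration of the process.

We first state the results as one particle theorems and translate to Fock space. We then study the critical bound states and factorize the resolvent near the threshold. This gives coordinates for the wave function in which a change of the coupling has a bounded effect, however fast it is. The theorems are proved in these coordinates.

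\subsection{The free Dirac equation}

We set the mass to one. Let $D^0=-i\alpha\cdot\nabla+\beta$ on $\HH=L^2(\R^3;\mathbb C^4)$. Let $P^\pm$ be the projections onto its positive and negative spectral subspaces $\HH_\pm$. The resolvent $R_0(z)=(z-D^0)^{-1}$ is convolution with
\begin{equation}\label{kernel}
-(D^0+z)\frac{e^{-\kappa|\bx|}}{4\pi|\bx|},\qquad \kappa=\sqrt{1-z^2},\quad \re\kappa>0
\end{equation}
(see \cite{T}). Near $z=1$ we write $z=z(\kappa)=\sqrt{1-\kappa^2}$. The closed upper half plane corresponds there to the quadrant $\re\kappa\ge0$, $\im\kappa\le0$.

\subsection{The Dirac sea in an external potential}

Fix a ball in $\R^3$ and a number $V_0$. A Hermitian matrix potential $V(t,\bx)$ is \emph{admissible} if it vanishes outside the ball, is bounded by $V_0$, and is Bochner measurable in $t$ with values in $L^\infty$. We write $U(t,s)$ for the propagator of
\[
i\partial_t\psi=(D^0+V(t))\psi .
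\]
In the vacuum all states of $\HH_-$ are occupied. A unit vector $f\in\HH_-$ with small $\|P^-Uf\|$ therefore describes the creation of a pair.

The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on the individual switching function or on the time interval.

\section{Formulation of the problem}

Let $A\ge0$ be a continuous scalar function of compact support, and let $D_\mu=D^0+\mu A$ for $\mu\ge0$. The eigenvalues of $D_\mu$ in $(-1,1)$ increase with $\mu$.

\begin{defn}
A coupling $\lambda_c$ is \emph{critical} of multiplicity $r\ge1$ if $r$ eigenvalues $E_1(\mu),\dots,E_r(\mu)\in(-1,1)$, counted with multiplicity, tend to $1$ as $\mu\uparrow\lambda_c$. It is \emph{proper} if every $E_j'(\mu)$ has a positive limit.
\end{defn}

This is the proper diving of \cite{P}. By Lemma \ref{crit}, critical couplings are isolated, and at a proper one each $E_j$ is a convergent power series in $\sigma=\sqrt{\lambda_c-\mu}$ which contains odd powers. We write its lowest odd term as
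\[
\pm\tfrac12\gamma_j\,\sigma^{2\ell_j+1},\qquad \gamma_j>0,\quad \ell_j\ge1 ,
\]
and call $\ell_j$ the \emph{order} and $\gamma_j$ the \emph{decay constant} of $E_j$. The two integral conditions imposed in \cite{P} serve to make the cubic term nonzero, which is the case $\ell=1$.

\begin{defn}
An \emph{$N$-switching} is a function $\mu\ge0$ on a compact interval that can be divided into at most $N$ intervals of monotonicity. We put
\[
I_\ell(\mu)=\int(\mu(t)-\lambda_c)_+^{\ell+1/2}\,dt .
\]
If $\mu$ is Lipschitz, we extend $\mu'$ by zero and define the \emph{slowness}
\[
\eps(\mu)=\|\mu'\|_\infty+\sup_{0<h\le1}\|\mu'(\cdot+h)-\mu'\|_{L^1(\R)} .
\]
\end{defn}

The functions $\mu(t)=\lambda\varphi(\epsilon t)$, $s_i\le\epsilon t\le s_f$, of \cite{P} are $2$-switchings. For $\varphi\in C^1$ their slowness tends to zero with $\epsilon$. For $\varphi\in C^2$ it is $O(\epsilon)$.

\section{The probability of spontaneous pair creation}

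\subsection{The Theorems}

\begin{thm}[Decay law]\label{law}
Let $\lambda_c$ be proper. Let $E$ be one of the eigenvalues that reach $1$ at $\lambda_c$, with order $\ell$ and decay constant $\gamma$. Suppose that $E(\mu)$ is an eigenvalue in $(-1,1)$ of constant multiplicity for $\mu_0\le\mu<\lambda_c$, with eigenprojection $\Pi_\mu$. Fix $N$ and $\mu_0\le\mu_1<\lambda_c<\Lambda$.

There is a function $\mathrm{err}$, with $\mathrm{err}(\eps)\to0$ as $\eps\to0$, such that the following holds. Let $\mu:[t_i,t_f]\to[\mu_0,\Lambda]$ be a Lipschitz $N$-switching with $\mu(t_i),\mu(t_f)\le\mu_1$, and let $V(t)=\mu(t)A$. Then every unit vector $\phi\in\Ran\Pi_{\mu(t_i)}$ satisfies
\begin{equation}\label{laweq}
\Big|\,\|\Pi_{\mu(t_f)}U(t_f,t_i)\phi\|^2-e^{-\gamma I_\ell(\mu)}\Big|\le \mathrm{err}(\eps(\mu)).
\end{equation}
If $E$, which may be degenerate, is the only eigenvalue that reaches $1$ at $\lambda_c$, then
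\[
\mathrm{err}(\eps)\le C\eps^{\min\{1/4,\;2/(2\ell+3)\}} .
\]
\end{thm}

Thus, as $\eps(\mu)\to0$, the bound state is lost with probability one \emph{if and only if} $I_\ell(\mu)\to\infty$. The main theorem of \cite{P} is the case $\mu(t)=\lambda\varphi(\epsilon t)$ with fixed $\lambda>\lambda_c$, where $I_\ell=\mathrm{const}/\epsilon$.

The theorem also resolves the jump at $\lambda_c$. Let $\ell=1$, and let $\varphi\in C^2$ have its only maximum at $\varphi(0)=1$, with $\varphi''(0)=-q<0$. For $\lambda=\lambda_c+x\sqrt\epsilon$ the probability of losing the bound state tends to
\[
1-\exp\Big(-\frac{3\pi\gamma}{8}\sqrt{\frac{2}{\lambda_cq}}\;x_+^2\Big).
\]

The next theorem has no adiabatic hypothesis and no hypothesis on the bound states that stay in the gap.

\begin{thm}[Pair creation at any speed]\label{any}
Let $\lambda_c$ be any critical coupling, and let $n$ be the sum of the multiplicities of the critical couplings in $(0,\lambda_c]$. Put $\ell=\max_j\ell_j$ if $\lambda_c$ is proper, and $\ell=0$ otherwise. Fix $N$ and a compact set $\mathcal C\subset[0,\infty)$ containing no improper critical coupling.

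Let $\mu:[0,t_1]\to\mathcal C$ be an $N$-switching, let $V$ be admissible on $[0,\infty)$, and put
\[
\Delta=\int_0^{t_1}\|V(t)-\mu(t)A\|_\infty\,dt .
\]
Then there is an $n$-dimensional subspace $\mathcal L\subset\HH_-$ such that
\begin{equation}\label{anyeq}
\|P^-U(t,0)f\|\le C\,(1+\Delta)\,I_\ell(\mu)^{-1/2}\,\|f\|\qquad(f\in\mathcal L,\ t\ge t_1).
\end{equation}
\end{thm}

If all critical couplings in $[0,\Lambda]$ are proper, as in \cite{P}, we take $\mathcal C=[0,\Lambda]$ and $\Delta=0$. The bound is then uniform over all $N$-switchings. For a general $A$, any passage through improper couplings that takes a bounded time can be absorbed in $\Delta$. After $t_1$ the potential is arbitrary, so no admissible field can undo the pair creation.

\begin{thm}[Sharpness]\label{sharp}
In (a) and (b) let $\lambda_c$ be proper, with a single diving eigenvalue of order $\ell=1$. In (b) and (c) let $\lambda_c$ be the smallest critical coupling.
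\begin{itemize}
\item[(a)] There are $2$-switchings of arbitrarily small slowness $\eps$ for which the left side of \eqref{laweq} is at least $c\,\eps^{1/4}$.
\item[(b)] In \eqref{anyeq}, $I_1^{-1/2}$ cannot be replaced by $o(I_1^{-1/2})$, even for $N=2$ and $\Delta=0$.
\item[(c)] If $\lambda_c$ is improper, there is $\mu_*>\lambda_c$ with the following property. For every $T$ there is a $2$-switching from $0$ to $0$, equal to $\mu_*$ for a time $T$, such that for $V=\mu A$ every $n$-dimensional subspace of $\HH_-$ contains a unit vector with $\|P^-Uf\|\ge\frac12$.
\end{itemize}
\end{thm}

Part (c) shows that the condition on $\mathcal C$ cannot be dropped.

\subsection{The contributions of Nenciu, Pickl and D\"urr}

Nenciu formulated the problem and settled the undercritical case \cite{N1}. He treated the overcritical case for a switching factor with a small jump at the threshold \cite{N2}. Pickl \cite{P} removed the jump. Pickl and D\"urr \cite{PD} gave a version for less regular potentials in which the integral conditions of \cite{P} do not appear. Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN} proved the analogue for a two-channel model. These three works let $\epsilon\to0$ for a fixed overcritical profile.

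Integrating the resonance width over time is an old prescription of the physics literature \cite{GP}, and Theorem \ref{law} justifies it through the threshold. For adiabatic theorems for resonances in other settings see \cite{AF}. Physicists have also long argued that a time delay enhances the decay of the vacuum \cite{GMR}. The counting argument in Theorem \ref{any} is that of the charged vacuum \cite{KS,S}. Szpak \cite{S} observed that states passing exactly from $\HH_-$ to $\HH_+$ are unstable under perturbation when the field is switched on and off. Theorem \ref{any} shows that approximate ones always exist.

Our threshold analysis is of the kind developed by Klaus \cite{K}. The convolution algebra of Section \ref{res} is a weighted form of the one used by Beceanu and Goldberg \cite{BG}. As in \cite{P,PD}, late times are handled by Cook's method.

\section{Fock space formulation}

Let $\Psi(f)$ be the field operators and $\Omega$ the quasi-free vacuum in which exactly the modes of $\HH_-$ are occupied \cite[Ch.~10]{T}. As in \cite{P}, we assume that $U=U(t,0)$ is implemented by a unitary $\mathbb U$, so that $\mathbb U\Psi(f)\mathbb U^*=\Psi(Uf)$.

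\begin{cor}
In Theorem \ref{any} put $\vartheta=C(1+\Delta)I_\ell(\mu)^{-1/2}$. Then
\[
|\langle\Omega,\mathbb U\Omega\rangle|^2\le\vartheta^{2n},
\]
and $\mathbb U\Omega$ contains at least $n$ pairs with probability at least $1-n\vartheta^2$.
\end{cor}

\begin{proof}
We may assume $\vartheta<1$. Let $f_1,\dots,f_n$ be an orthonormal basis of $\mathcal L$. The projection $\mathbb P=\prod_k\Psi^*(f_k)\Psi(f_k)$ fixes $\Omega$. By Wick's theorem,
\[
|\langle\Omega,\mathbb U\Omega\rangle|^2\le\|\mathbb P\,\mathbb U^*\Omega\|^2=\det\big(\langle Uf_j,P^-Uf_k\rangle\big)\le\vartheta^{2n}.
\]
For a unit vector $f\in\mathcal L$, the mode $h=P^+Uf/\|P^+Uf\|$ is occupied in $\mathbb U\Omega$ with probability
$\|P^-U^*h\|^2\ge|\langle Uf,h\rangle|^2\ge1-\vartheta^2$.
Applying this to an orthonormal basis of $P^+U\mathcal L$ gives $n$ electrons with the stated probability. There are as many positrons as electrons, because $P^-UP^-$ has index zero (Section \ref{proofany}, Step 2).
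\end{proof}

\section{The critical bound states}

Put $w=A^{1/2}$ and $K=wR_0(z)w$. By \eqref{kernel}, $K=K(\kappa)$ is compact, analytic near $\kappa=0$ and self-adjoint for real $\kappa$. A number $z\in(-1,1)$ is an eigenvalue of $D_\mu$ exactly when $1/\mu$ is an eigenvalue of $K$. The eigenvectors correspond by $\phi=R_0(z)wu$ and $u=\mu w\phi$.

\begin{lem}\label{noreal}
For $x>1$ and real $\mu$, the operator $1-\mu wR_0(x+i0)w$ is invertible.
\end{lem}

\begin{proof}
Let $u$ be in the kernel and put $\phi=R_0(x+i0)wu$. Since $\im\langle u,Ku\rangle=0$, the Fourier transform of $(D^0+x)wu$ vanishes on the sphere $|p|^2=x^2-1$. So $\phi$, an outgoing solution of the Helmholtz equation outside a ball, has no far field. By Rellich's lemma it vanishes outside the ball. Solutions of $|\alpha\cdot\nabla\phi|\le C|\phi|$ that vanish on an open set vanish identically \cite{BeG,J}. Hence $u=\mu w\phi=0$, and the Fredholm alternative applies.
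\end{proof}

\begin{lem}\label{crit}
\begin{itemize}
\item[(a)] $\lambda_c$ is critical of multiplicity $r$ if and only if $1/\lambda_c$ is an $r$-fold eigenvalue of $K(0)$. In that case there are $m_j(\kappa)$ and $u_j(\kappa)$, $1\le j\le r$, analytic near $0$, with $m_jKu_j=u_j$ and $m_j(0)=\lambda_c$. The $u_j$ are orthonormal for real $\kappa$.
\item[(b)] Let $\lambda_c$ be proper, and let $\mathcal P(\kappa)$ be the Riesz projection onto the span of the $u_j(\kappa)$. Then $m_j(\kappa)=\lambda_c-e_j\kappa^2+O(\kappa^3)$ with $e_j>0$, and
\begin{equation}\label{flat}
(1+\beta)\int wu_j(0)\,d^3x=0,\qquad \mathcal P(\kappa)=\mathcal P(0)+O(\kappa^2).
\end{equation}
\item[(c)] In case (b), $m_j(b)=\lambda_c-\sigma^2$ has an analytic solution $b_j(\sigma)=e_j^{-1/2}\sigma+O(\sigma^2)$, and $E_j=z(b_j(\sigma))$. Continue $E_j$ to $\mu>\lambda_c$ by $\sigma=-i\sqrt{\mu-\lambda_c}$. Then near $\lambda_c$
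\begin{equation}\label{width}
\Gamma_j:=-2\im E_j=\gamma_j(\mu-\lambda_c)_+^{\ell_j+1/2}\big(1+O(\mu-\lambda_c)\big).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Rellich's perturbation theorem gives $m_j$ and $u_j$. For $\kappa>0$,
\[
\frac{dm_j}{dz}=m_j^2\,\|R_0(z)wu_j\|^2\ge\|A\|_\infty^{-1}.
\]
So each $m_j$ yields one eigenvalue near $1$ for $\mu<\lambda_c$ and none for $\mu\ge\lambda_c$. This proves (a). It also shows that either $m_j'(0)<0$ and $E_j'\to0$, or $m_j=\lambda_c-e_j\kappa^2+\dots$ with $e_j>0$ and $E_j'\to1/(2e_j)$.

The $\kappa$-derivative of \eqref{kernel} at $0$ is the constant matrix $(1+\beta)/4\pi\ge0$. Thus $m_j'(0)=0$ is equivalent to the first identity in \eqref{flat}. If this holds for all $j$, then $K'(0)\mathcal P(0)=\mathcal P(0)K'(0)=0$, and so $\mathcal P'(0)=0$. This proves (b).

We obtain $b_j$ by inverting the analytic function $\sqrt{\lambda_c-m_j(b)}$. Let $\mu>\lambda_c$. If $\im E_j>0$, then $\re b_j>0$ and $E_j$ is a nonreal eigenvalue of $D_\mu$, which is impossible. The case $\im E_j=0$ contradicts Lemma \ref{noreal}. So $\im E_j<0$. The Taylor coefficients of $E_j$ in $\sigma$ are real, so only odd powers contribute to $\im E_j$. Hence odd powers occur, and \eqref{width} follows.
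\end{proof}

\section{The resolvent near criticality}\label{res}

\subsection{Splitting off the lower part of the spectrum}

Fix a noncritical upper bound $\Lambda$ for the couplings. For each critical $\lambda<\Lambda$ choose a small $\kappa_0$, and then a small closed interval around $\lambda$, called its \emph{window}. The windows are disjoint. We require for $\mu$ in the window that $1-\mu K(\kappa)$ be uniformly invertible on $\ker\mathcal P(\kappa)$ for $|\kappa|\le\kappa_0$. We also require that the roots of $m_j(\kappa)=\mu$ in this disc satisfy $|\kappa|<\kappa_0/4$. Put $z_0=z(\kappa_0/2)$.

The rest of $[0,\Lambda]$ consists of finitely many \emph{regular intervals}, which we also take closed. For each of them choose $z_0\in(0,1)$ so that $D_\mu$ has no spectrum in $[z_0,1)$. On every window and every regular interval put
\[
P_\mu=1_{[z_0,\infty)}(D_\mu),\qquad Q_\mu=1-P_\mu .
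\]
So $P_\mu$ projects onto the positive continuum and, in a window, also onto the diving states. With $R_\mu(z)=(z-D_\mu)^{-1}$,
\begin{equation}\label{proj}
P_\mu-P^+=-\frac1{2\pi}\int_\R R_\mu(z_0+iy)\,\mu A\,R_0(z_0+iy)\,dy ,
\end{equation}
and this operator is compact.

Let $\eta>0$ be less than half the distance of each $z_0$ from the corresponding spectra, and put $W=\exp(-\eta\sqrt{1+\bx^2})$. Conjugation with $W^{\pm1}$ changes $D_\mu$ by an operator of norm at most $\eta$. The conjugated resolvents at $z_0+iy$ are therefore $O((1+|y|)^{-1})$. By \eqref{proj}, $W^{-1}(P_\mu-P^+)W^{-1}$ is bounded and analytic in $\mu$. The same formula, with the conjugation as the perturbation, shows that $W^{\mp1}P^+W^{\pm1}$ is bounded.

Having fixed $\eta$, we shorten the right half of each proper window so that $|b_j|<\eta/4$ there. The piece removed becomes a regular interval with the same $z_0$. By \eqref{kernel},
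\[
J(\kappa)=WR_0(z(\kappa))w
\]
is analytic on the convex set $\{|\kappa|\le\kappa_0,\ \re\kappa\ge-\eta/2\}$, which now contains all $b_j$.

To remove the other bound states and the threshold $-1$ from the analysis, we damp them:
\[
H_\mu=D_\mu-iQ_\mu W^2Q_\mu=:D^0+WB_\mu W .
\]
Here $B_\mu$ is bounded and analytic in $\mu$. The operator $H_\mu$ commutes with $P_\mu$ and equals $D_\mu$ on $\Ran P_\mu$.

\subsection{Convolution operators}

We write $\hat g(z)=\int_0^\infty e^{iz\tau}g(\tau)\,d\tau$. Put $\omega^0(\tau)=(1+\tau)^{-1/2}$, and define
\[
\begin{array}{lll}
\omega(\tau)=\omega^0(\tau),&\partial=d/d\mu&\text{in a regular interval,}\\[2pt]
\omega(\tau)=\omega^0(\tau)+(1+|\sigma|^2\tau)^{-3/4},\quad&\partial=d/d\sigma\quad&\text{in a proper window.}
\end{array}
\]
A function $k:\R_+\to\HH$ \emph{has tail $\omega$} if $\int_\tau^\infty\|k\|\le C\omega(\tau)$ for all $\tau\ge0$. Averaging this over $[0,T]$ gives
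\begin{equation}\label{moment}
\int_0^\infty\min\{1,\tau/T\}\,\|k(\tau)\|\,d\tau\le C\omega(T).
\end{equation}
An operator function $M(z)$ \emph{has tail $\omega$} if $M(z)f=M_\infty f+\hat k_f(z)$, where $\|M_\infty\|\le C$ and $k_f$ has tail $\omega$ uniformly for $\|f\|\le1$. Multiplication by $M$ then corresponds to a bounded convolution operator $g\mapsto M*g$ on $L^1(\R_+;\HH)$. Products again have tail $\omega$, since $\omega(\tau/2)\le2\omega(\tau)$.

Consider operator functions that are bounded and continuous for $\im z\ge0$ and holomorphic for $\im z>0$. Let $\mathcal S$ be the class of those that satisfy on the real line, with some constant operator $M_\infty$,
\begin{align}
\|M^{(j)}(x)\|&\le C\big(1+\operatorname{dist}(x,\{\pm1\})^{1/2-j}\big),&&j=1,2,\label{S1}\\
\int_{|x|>2}\|\partial_x^j(M(x)-M_\infty)f\|^2dx&\le C\|f\|^2,&&j=0,1,2.\label{S2}
\end{align}
By the Leibniz rule, $\mathcal S$ is an algebra. If $M\in\mathcal S$, $M_\infty=1$ and $M^{-1}$ is bounded, then $M^{-1}\in\mathcal S$.

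The function $G_0=WR_0W$ lies in $\mathcal S$, has $M_\infty=0$, and is uniformly continuous. On bounded sets this follows from \eqref{kernel}, which is analytic in $\kappa$ at both thresholds. For $|z|\ge2$, take $\chi\in C_c^\infty(-2,2)$ equal to $1$ near $[-1,1]$. Then $R_0\chi(D^0)$ and its derivatives are $O(1/|z|)$. The rest is the transform of $-iWe^{-i\tau D^0}(1-\chi(D^0))W$, which decays faster than any power of $\tau$ by non-stationary phase.

For $\kappa$ in the quadrant $\re\kappa\ge0\ge\im\kappa$ we have
\begin{equation}\label{angle}
|\kappa+b_j|\ge c(|\kappa|+|\sigma|),
\end{equation}
because $b_j$ lies within a small angle of that quadrant. Put $q_j=1-\kappa^2/(\kappa+b_j)^2$.

\begin{lem}\label{tails}
Every $M\in\mathcal S$ has tail $\omega^0$. Suppose instead that \eqref{S1} holds near $x=1$ only for $M-\sum_jq_jF_j$, with bounded constant operators $F_j$, the other conditions being unchanged. Then $M$ has tail $\omega$.
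\end{lem}

\begin{proof}
By the Paley-Wiener theorem, $(M-M_\infty)f$ is the transform of a function on $\R_+$. We estimate this function with a partition of unity in $x$. The part away from $\pm1$ lies in the Sobolev space $H^2$, so it contributes a tail $O((1+\tau)^{-3/2})$.

Consider a piece supported in an interval of length $O(d)$, whose derivatives of order $j\le2$ are $O(hd^{-j})$. Its inverse transform is $O(hd(1+d|\tau|)^{-2})$, so its tail is $O(h/(1+d\tau))$.

Near $\pm1$, subtract a fixed bump function times the value at the threshold, and decompose dyadically. By \eqref{S1} the pieces have $h=\sqrt d$. The sum over dyadic $d\le1$ is $O(\omega^0(\tau))$.

From $q_j$ we subtract instead a bump of height one and width $|\sigma|^2$. By \eqref{angle} the dyadic pieces of the remainder have $h=\min\{d/|\sigma|^2,|\sigma|/\sqrt d\}$. Together with the bump they contribute $O((1+|\sigma|^2\tau)^{-3/4})$.
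\end{proof}

\subsection{Factoring out the poles}

In a proper window put $\Phi_j=J(b_j)u_j(b_j)$. These are the weighted bound states below the critical coupling and the weighted resonance states above it. The vectors $wW^{-1}\Phi_j=u_j(b_j)/\mu$ are nearly orthogonal. So there are bounded functionals $\xi_j$, analytic in $\sigma$, with $\xi_i(\Phi_j)=\delta_{ij}$. Define
\[
L=1-i\sum_j\frac{\Phi_j\xi_j}{z-E_j+i},\qquad L^{-1}=1+i\sum_j\frac{\Phi_j\xi_j}{z-E_j},\qquad Y=(1-G_0B_\mu)L^{-1}.
\]
In a regular interval the sums are empty and $L=1$.

\begin{lem}\label{factor}
Uniformly on regular intervals and proper windows, $Y$ and $Y^{-1}$ have tail $\omega^0$, and $\partial Y$ has tail $\omega$. As an operator on $L^1(\R_+;\HH)$, $Y$ is continuous in $\mu$ on each interval, and $C^1$ except possibly at $\sigma=0$.
\end{lem}

\begin{proof}
\textbf{1. Step: $Y$ and $\partial Y$.} In a regular interval $Y$ and its $\mu$-derivatives lie in $\mathcal S$. Consider a window. For $\sigma>0$, $W^{-1}\Phi_j$ is an eigenvector of $D_\mu$ in $\Ran P_\mu$. Hence $B_\mu\Phi_j=W^{-1}wu_j(b_j)$, and by analyticity this holds in the whole window. Near $z=1$ we obtain
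\[
Y=1-G_0B_\mu+i\sum_j(z+E_j)\,\frac{J(\kappa)-J(b_j)}{\kappa^2-b_j^2}\,u_j(b_j)\,\xi_j .
\]
The singularity at $\kappa=b_j$ is removable. By \eqref{angle}, $Y$ and its $\sigma$-derivatives thus obey the bounds of $\mathcal S$ outside any neighbourhood of $(z,\sigma)=(1,0)$.

Near that point write $J(\kappa)=J_0(\kappa^2)+\kappa J_1(\kappa^2)$. The quotient above equals $J_1(b_j^2)/(\kappa+b_j)$ plus an analytic function. By \eqref{flat}, $J_1(0)\mathcal P(0)=0$ and $u_j(b)=\mathcal P(0)u_j(b)+O(b^2)$. So $J_1(b_j^2)u_j(b_j)=O(b_j^2)$, and
\[
Y=F_0(\kappa,\sigma)+\sum_jF_j(\sigma)\frac{b_j^2}{\kappa+b_j}
\]
with analytic $F_0$ and $F_j$. By \eqref{angle}, $b_j^2/(\kappa+b_j)$ satisfies \eqref{S1} uniformly. Its derivative with respect to $b_j$ is $q_j$. Hence $Y$ is bounded in $\mathcal S$, and Lemma \ref{tails} gives the tails of $Y$ and $\partial Y$.

For $\sigma\ne0$ the second derivative is locally bounded in $\mathcal S$, which gives the $C^1$ property. Since $\partial Y$ is bounded on $L^1$, $Y$ has one-sided limits at $\sigma=0$. They equal its value there, because $Y(z)$ converges for each $z$ with $\im z>0$.

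\textbf{2. Step: $Y^{-1}$.} It suffices to bound
\[
Y^{-1}=L\big(1+W(z-H_\mu)^{-1}WB_\mu\big)
\]
for $\im z>0$, where $L$ is bounded. For $\psi=(z-H_\mu)^{-1}Q_\mu Wf$ we have
\[
\|W\psi\|^2\le\im\langle\psi,(z-H_\mu)\psi\rangle\le\|W\psi\|\,\|f\| .
\]
So the part belonging to $Q_\mu$ is bounded. The other part, $WR_\mu P_\mu W$, is bounded for $\re z\le z_0$. For $\re z\ge z_0$ it differs by a bounded term from
\begin{equation}\label{BS}
WR_\mu W=G_0+\mu\,WR_0w\,(1-\mu K)^{-1}wR_0W .
\end{equation}

We use \cite[Theorem 1.2]{EGG}: for a continuous real potential $V$ of compact support and $s>\frac12$, the operator $\langle\bx\rangle^{-s}(D^0+V-x-i0)^{-1}\langle\bx\rangle^{-s}$ is bounded uniformly for large real $|x|$. This bounds $(1-\mu K)^{-1}=1+\mu wR_\mu w$ for large real $z$. A Neumann series makes the bound uniform in $\mu\in[0,\Lambda]$ and extends it to a strip $0\le\im z\le c$. Above the strip it is trivial. On bounded sets we use Lemma \ref{noreal}, the choice of $z_0$, and compactness. This covers all of $\re z\ge z_0$, except $|\kappa|\le\kappa_0$ in a window.

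In that remaining region \eqref{BS} has the form
\[
\sum_j\frac{J(\kappa)u_j(\kappa)}{m_j(\kappa)-\mu}\,O(1)+O(1).
\]
By \eqref{angle} and the smallness of $\kappa_0$,
$|m_j(\kappa)-\mu|\ge c|\kappa-b_j|(|\kappa|+|\sigma|)$.
The analytic function $L(z(\kappa))J(\kappa)u_j(\kappa)$ vanishes at $\kappa=b_j$. Its $\kappa$-derivative at $\kappa=\sigma=0$ is $L(1)J(0)u_j'(0)$. This is zero, because $u_j'(0)\in\Ran\mathcal P(0)$ by \eqref{flat}, and at $\sigma=0$ the operator $L(1)$ annihilates every $\Phi_i$. So the function is $O(|\kappa-b_j|(|\kappa|+|\sigma|))$, and $LWR_\mu W$ is bounded.
\end{proof}

\section{Coordinates for the wave function}

\begin{defn}
A pair $(a,g)\in\mathbb C^r\times L^1(\R_+;\HH)$ gives \emph{coordinates} of $\psi\in\HH$ at $\mu$ if for almost all $\tau>0$
\begin{equation}\label{coord}
We^{-i\tau D_\mu}P_\mu\psi=g(\tau)+\sum_j\Phi_j\Big(a_je^{-iE_j\tau}+\int_0^\tau e^{-iE_j(\tau-s)}\xi_j(g(s))\,ds\Big).
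\end{equation}
Its \emph{size} is $Z=c_0|a|+\|g\|_1$, where $|a|=\sum_j|a_j|$ and $c_0>0$ is fixed with $c_0\sum_j\|\xi_j\|\le1$. In a regular interval there is no $a$.
\end{defn}

One may think of $a_j$ as the amplitude of the $j$-th diving state and of $g$ as radiation that has yet to act. Coordinates need not be unique; we construct one choice.

Put $y_j(\tau)=\Phi_je^{-(1+iE_j)\tau}$ and $y=g+\sum_ja_jy_j$. The transform of \eqref{coord} reads $iW(z-H_\mu)^{-1}P_\mu\psi=L^{-1}\hat y$. Multiplying by $1-G_0B_\mu$, we see that \eqref{coord} is equivalent to
\begin{equation}\label{free}
We^{-i\tau D^0}P_\mu\psi=(Y*y)(\tau).
\end{equation}
Since $We^{i\tau D^0}W^{-1}$ is bounded for $|\tau|\le1$, we can recover
\begin{equation}\label{point}
WP_\mu\psi=\int_0^1We^{i\tau D^0}W^{-1}(Y*y)(\tau)\,d\tau .
\end{equation}

\begin{lem}\label{escape}
Let $\chi=P_\mu\chi$ have coordinates of size $Z$. For every admissible potential and all $t\ge s$,
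\[
\|P^-U(t,s)\chi\|+\|WU(t,s)\chi\|\le CZ .
\]
\end{lem}

\begin{proof}
By \eqref{free}, $\int_0^\infty\|We^{-i\tau D^0}\chi\|\,d\tau\le CZ$. Duhamel's formula gives
$\|U(t,s)\chi-e^{-i(t-s)D^0}\chi\|\le CZ$.
As in \eqref{point}, $\|We^{-i\tau D^0}\chi\|\le CZ$ for every $\tau\ge0$. Finally $\|P^-\chi\|=\|(P_\mu-P^+)\chi\|\le C\|W\chi\|$.
\end{proof}

For $f\in\HH$ let $h[f]$ be the function with transform $iY^{-1}G_0f$. It has tail $\omega^0$, with constant $O(\|f\|)$. By \eqref{free}, adding $Wf$ to $P_\mu\psi$ amounts to adding $h[f]$ to $g$. We can therefore transport coordinates by three linear rules.

\begin{itemize}
\item[(i)] \emph{Time passes at fixed $\mu$.} Under $e^{-itD_\mu}$, \eqref{coord} shows that $g$ becomes $g(\cdot+t)$, while $a$ solves $\dot a_j=-iE_ja_j+\xi_j(g(t))$. Since $\im E_j\le0$, $Z$ does not increase. If the potential is $V$, Duhamel's formula adds to $g$ the increments $h[-iW^{-1}P_\mu(V-\mu A)\psi]\,dt$.

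\item[(ii)] \emph{$\mu$ moves within one interval at fixed $\psi$.} We keep $a$ constant and solve
\begin{equation}\label{vert}
\partial g=-(Y^{-1}\partial Y)*g+\sum_ja_jk_j+h[W^{-1}(\partial P_\mu)\psi],
\end{equation}
where $k_j=-(Y^{-1}\partial Y)*y_j-\partial y_j$. This preserves \eqref{free}. By Lemma \ref{factor}, $Y^{-1}\partial Y$ and $k_j$ have tail $\omega$.

\item[(iii)] \emph{We pass to another interval at fixed $\psi$.} The new coordinates are $a=0$ and
\[
g=(Y_{\rm new}^{-1}Y_{\rm old})*y_{\rm old}+h_{\rm new}[W^{-1}(P_{\rm new}-P_{\rm old})\psi].
\]
All operators here have tail $\omega^0$.
\end{itemize}

Let $\mu$ be an $N$-switching that is a step function. We follow a normalized solution $\psi(t)$ along the \emph{staircase} formed by the graph of $\mu$, using (i) between the jumps and (ii), (iii) along them. Improper windows, which we choose disjoint from $\mathcal C$, are crossed in a single step (iii).

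Let $v$ be the measure on the staircase given by $|d\sigma|$ or $|d\mu|$ in (ii), and by a unit mass, with $\omega=\omega^0$, at each step (iii). The total mass of $v$ is at most $C$, and
\begin{equation}\label{vT}
\int\omega(T)\,dv\le CT^{-1/2}\qquad(T\ge1),
\end{equation}
because $\int_0^\infty(1+s^2T)^{-3/4}ds=CT^{-1/2}$. The rules give $dZ\le C(Z+1)\,dv+C\|V-\mu A\|_\infty dt$. By Gronwall's inequality,
\begin{equation}\label{apriori}
Z\le C(Z_{\rm initial}+1+\Delta)
\end{equation}
along the whole staircase.

\section{Proof of the Theorems}

\subsection{Slow switching: proof of Theorem \ref{law}}

We may assume $\eps=\eps(\mu)\le1$. For every Lipschitz function $X$ and every interval of integration,
\begin{equation}\label{osc}
\Big\|\int\dot X\,\mu'\,dt\Big\|\le C\eps\,\big(\|X\|_\infty+\|\dot X\|_\infty\big).
\end{equation}
Indeed, $\int_0^1\mu'(t+h)\,dh$ differs from $\mu'$ by at most $\eps$ in $L^1$. Its supremum and its total variation are at most $\eps$, so we can integrate by parts.

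This gives the adiabatic theorem with a gap in the form we need. Let $\Theta_\mu$ be a smooth family of spectral projections of $D_\mu$, separated from the rest of the spectrum by gaps, with $\mu$ in a compact interval. The usual contour integral of $R_\mu[\Theta_\mu',\Theta_\mu]R_\mu$ gives a smooth bounded solution of $i[D_\mu,\Xi_\mu]=\Theta_\mu'$ (cf.\ \cite{Ka,N1}). Apply \eqref{osc} to $X=U^*\Xi_\mu U$ and use $\int\mu'^2\le C\eps$. We get
\begin{equation}\label{adiab}
\|\Theta_{\mu(t)}U(t,s)-U(t,s)\Theta_{\mu(s)}\|\le C\eps .
\end{equation}

Choose the window of $\lambda_c$ as $[\mu_2,\mu_3]$ with $\mu_2>\mu_1$. Take $\eta$ so small that $\Pi_\mu W^{-1}$ is bounded for $\mu\in[\mu_0,\mu_1]$. Divide $[t_i,t_f]$ into at most $N+1$ intervals on which $\mu\le\mu_2$ or $\mu\ge\mu_2$. On those of the first kind, $U$ maps eigenvectors for $E$ to eigenvectors for $E$, up to $O(\eps)$.

Consider an interval of the second kind. Let $s_1$ be its beginning. Let $s_2$ be its end, or the first time at which $\mu=\mu_3$ if there is one. Start at $s_1$ with a unit vector $\phi\in\Ran\Pi_{\mu_2}$. It has coordinates $(a(s_1),0)$ of bounded size, and $a_j(s_1)=0$ unless $E_j\equiv E$.

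Replace $\mu$ on $[s_1,s_2]$ by a fine staircase with the same end values, of mesh at most $1$, at $L^1$-distance at most $\eps$. This changes $U$ and $\int E_j\,dt$ by $O(\eps)$. Along the staircase $Z\le C$ by \eqref{apriori}, and $\|Q_\mu\psi\|\le C\eps$ by \eqref{adiab}. Put $T=\eps^{-1/2}$.

\subsubsection*{1. Step: the radiation is small}

At time $t$, $g$ is the sum of its earlier increments \eqref{vert}, each shifted by the elapsed time $t-s$. Hence
\[
\|g\|_1\le C\int_{s\le t}\big(\omega(t-s)+\|g\|_1\big)\,dv .
\]
During $[t-T,t]$ the coupling varies by $O(\eps T)$, so this part of the staircase has $v$-mass $O(\sqrt{\eps T})=O(\eps^{1/4})$. On the rest we use $\omega(t-s)\le\omega(T)$ and \eqref{vT}. Gronwall's inequality gives
\begin{equation}\label{gsmall}
\|g\|_1\le C\eps^{1/4}.
\end{equation}

\subsubsection*{2. Step: an equation for the amplitudes}

Keep $\mu$ constant after $s_2$ in the following definition, and put
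\[
\tilde a_j=a_j+\int_0^\infty\exp\Big(i\int_t^{t+\tau}\re E_j\,ds\Big)\,\xi_j(g(\tau))\,d\tau .
\]
Then $\tilde a=a+O(\eps^{1/4})$. Under rule (i) the terms containing $g(0)$ cancel, and
\begin{equation}\label{hor}
\frac{d\tilde a_j}{dt}=-iE_j\tilde a_j+\tfrac12\Gamma_j(\tilde a_j-a_j)=-iE_j\tilde a_j+O(\Gamma_j\eps^{1/4}).
\end{equation}

Now consider rule (ii). By \eqref{point}, \eqref{gsmall} and $\|Q_\mu\psi\|\le C\eps$, the vector $W\psi$ equals, up to $O(\eps^{1/4})$, a bounded linear function of $a$ that depends only on $\sigma$. So \eqref{vert} becomes
\[
\partial g=\sum_ja_j\tilde k_j+O_{L^1}(\eps^{1/4}),
\]
where $\tilde k_j$ depends only on $\sigma$ and has tail $\omega$. Since $E_j$ is Lipschitz in $\mu$, the phase factor in $\tilde a_j$ differs from $e^{i\tau\re E_j(\mu)}$ by at most
\[
C\min\{1,\eps\tau(1+\tau)\}\le C\min\{1,\tau/T\}.
\]
With \eqref{moment} we obtain
\begin{equation}\label{ver}
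\partial\tilde a=\mathsf C(\sigma)\tilde a+O\big(\eps^{1/4}+\omega(T)\big),\qquad
\mathsf C_{jl}=\int_0^\infty e^{i\tau\re E_j}\xi_j(\tilde k_l(\tau))\,d\tau .
\end{equation}
The matrix $\mathsf C$ is bounded and does not depend on the switching.

\subsubsection*{3. Step: solving the equation}

Let $\mathsf C^{\rm d}$ consist of the entries of $\mathsf C$ with $E_j\equiv E_l$. Solve $\partial\mathsf S=\mathsf C^{\rm d}\mathsf S$ along the window, with $\mathsf S=1$ at $\mu_2$. The matrices $\mathsf S^{\pm1}$ are bounded functions of $\mu$ alone. They commute with the contractions $\mathsf U(t,s)=\operatorname{diag}\big(\exp(-i\int_s^tE_j)\big)$. Put $\zeta=\mathsf S^{-1}\tilde a$ and $\mathsf C^{\rm o}=\mathsf S^{-1}(\mathsf C-\mathsf C^{\rm d})\mathsf S$. We integrate \eqref{hor} and \eqref{ver}, using \eqref{vT} and $\int^t\Gamma_j(s)\exp(-\frac12\int_s^t\Gamma_j)\,ds\le2$. This gives
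\[
\zeta(t)=\mathsf U(t,s_1)a(s_1)+\int_{s\le t}\mathsf U(t,s)\,\mathsf C^{\rm o}\zeta\,d\sigma+O(\eps^{1/4}).
\]
If only one eigenvalue dives, then $\mathsf C^{\rm o}=0$, and
\begin{equation}\label{sol}
\zeta(s_2)=\mathsf U(s_2,s_1)a(s_1)+O(\delta)
\end{equation}
holds with $\delta=\eps^{1/4}$.

In general \eqref{sol} holds with some $\delta\ge\eps^{1/4}$ that tends to zero with $\eps$. By Gronwall's inequality it suffices to show that $\int_{s\le t}\mathsf U(t,s)\mathsf C^{\rm o}\mathsf U(s,s_1)\,d\sigma\to0$ uniformly. A nonzero entry has the form $\int F\mathsf C^{\rm o}_{jl}\,d\sigma$, where $|F|\le1$, $\dot F=i(E_j-E_l)F$ and $E_j\not\equiv E_l$. With an arbitrarily small error, uniform in the switching, we replace $\mathsf C^{\rm o}_{jl}\,d\sigma$ by $f(\mu)\,d\mu$. Here $f\in C^1$ is supported away from $\lambda_c$ and from the finitely many zeros of $E_j-E_l$. As the staircase is refined, the integral tends to $\int Ff(\mu)\mu'\,ds$. This is $O_f(\eps)$ by \eqref{osc} with $X=Ff/(i(E_j-E_l))$.

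\subsubsection*{4. Step: conclusion}

Suppose $\mu(s_2)=\mu_2$. Then $\mathsf S=1$ at $s_2$, and \eqref{gsmall} and \eqref{sol} give
\[
U(s_2,s_1)\phi=\exp\Big(-i\int_{s_1}^{s_2}E\,dt\Big)\phi+\chi+O(\eps),
\]
where $\chi=P_\mu\chi$ has coordinates of size $O(\delta)$. By Lemma \ref{escape}, $\|\Pi_{\mu(t_f)}U(t_f,s_2)\chi\|\le C\delta$.

Suppose $\mu(s_2)=\mu_3$. Then $\int\Gamma_j\,dt$ and $I_\ell$ are at least $c/\eps$. The whole state is then of the form $\chi+O(\eps)$, and both terms in \eqref{laweq} are $O(\delta)$.

If $\mu_3$ is never reached, we combine the at most $N+1$ intervals. The survival probability is $\exp(-\int\Gamma\,dt)+O(\delta)$, where $\Gamma=-2\im E$. Let $d=\max(\mu-\lambda_c)_+$. By \eqref{width}, and since the window is small,
\[
\big|e^{-\int\Gamma\,dt}-e^{-\gamma I_\ell}\big|\le C\,d\,I_\ell\,e^{-\gamma I_\ell/2}.
\]
From $|\mu'|\le\eps$ we get $I_\ell\ge cd^{\ell+3/2}/\eps$. So the right side is $O(\eps^{2/(2\ell+3)})$. \qed

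\subsection{Arbitrary switching: proof of Theorem \ref{any}}\label{proofany}

Write $I=I_\ell(\mu)>0$. We may take $\mu$ to be a step function, at the cost of increasing $\Delta$ by $1$ and halving $I$. We begin the staircase at coupling $0$ with a unit vector $f\in\HH_-$, whose coordinates are zero. By \eqref{apriori}, $|a|\le C(1+\Delta)$ throughout.

Call a window \emph{high} if its critical coupling exceeds $\lambda_c$. Put $\rho(t)=c_1(\mu(t)-\lambda_c)_+^{\ell+1/2}$. By \eqref{width} we can choose $c_1>0$ so that $\rho\le1$, and $\rho\le\Gamma_j/2$ in every window that is visited and is not high. Let $Z^\flat=\|g\|_1$ in high windows and $Z^\flat=Z$ elsewhere.

\subsubsection*{1. Step: a time at which the coordinates are small}

We claim that there is a time $t_*$, independent of $f$, with $\mu(t_*)>\lambda_c$ and
\begin{equation}\label{good}
Z^\flat(t_*)\le C(1+\Delta)I^{-1/2}.
\end{equation}
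Regard (i)--(iii) as an inhomogeneous linear system for $(a,g)$, with $a$ omitted in high windows. Its \emph{sources} are all terms $h[\cdot]$ and all terms that contain the amplitude $a$ of a high window.

Fix a time $t_*$ at which $\mu$ does not jump, and put $\theta(s)=\int_s^{t_*}\rho$ for $s\le t_*$. Divide the staircase before $t_*$ into
\[
\Sigma_1=\{\theta<2\},\qquad\Sigma_T=\{T\le\theta<2T\}\quad(T=2,4,8,\dots).
\]
For $T=1,2,4,\dots$ let $(a^T,g^T)$ be the solution generated by the sources in $\Sigma_T$. Define
\[
p(s)=T^{-1/2}+(1-\theta(s)/T)_+\quad(s\le t_*),
\]
and continue $p$ as a constant after $t_*$. Then $p(t_*)\ge1$, $p\le2T^{-1/2}$ on $\Sigma_T$, and
\begin{equation}\label{weight}
0\le\dot p\le\rho p,\qquad p(s+\tau)\le p(s)\big(1+T^{1/2}\min\{1,\tau/T\}\big).
\end{equation}
Consider at time $t$ the quantity
\[
Z_p=c_0\,p(t)\,|a^T|+\int_0^\infty p(t+\tau)\,\|g^T(\tau)\|\,d\tau .
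\]
The homogeneous part of rule (i) does not increase $Z_p$. Indeed, the decay of $a^T$ compensates the growth of $p$, and what the first term gains from $g^T(0)$ is lost by the integral.

By \eqref{moment} and \eqref{weight}, a convolution with tail $\omega$ has norm at most $CT^{1/2}\omega(T)$ on the weighted space. Likewise, a function with tail $\omega$ has weighted norm at most $Cp(t)T^{1/2}\omega(T)$. Put
\[
dv_T=T^{1/2}\omega(T)\,dv,\qquad d\nu_T=(1+\Delta)\,dv_T+\|V-\mu A\|_\infty\,dt .
\]
The three rules then give
\[
dZ_p\le CZ_p\,dv_T+CT^{-1/2}1_{\Sigma_T}\,d\nu_T .
\]
By \eqref{vT}, $v_T$ has mass at most $C$ and $\nu_T$ has mass at most $C(1+\Delta)$, for every $T$. Gronwall's inequality and summation over $T$ yield
\[
Z^\flat(t_*)\le C\sum_TT^{-1/2}\,\nu_T(\Sigma_T).
\]
The right side does not depend on $f$. We average it over $t_*$ with the probability density $\rho/(c_1I)$. A given point of the staircase lies in $\Sigma_T$ with probability at most $\min\{1,2T/(c_1I)\}$. So the average is at most
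\[
C(1+\Delta)\sum_TT^{-1/2}\min\{1,T/I\}\le C(1+\Delta)I^{-1/2},
\]
and \eqref{good} follows.

\subsubsection*{2. Step: counting states}

By \eqref{proj}, $Q_\mu:\HH_-\to\Ran Q_\mu$ is a Fredholm operator (cf.\ \cite{ASS}). Its index is zero at $\mu=0$ and is constant on each interval. At the left end of a window, proper or not, $\Ran Q_\mu$ loses $r$ dimensions, so the index rises by $r$. At the other endpoints the two definitions of $Q_\mu$ agree.

Next, $[U(t,0),P^-]$ is compact for every admissible $V$. For constant $V$ this follows from \eqref{proj}, with $V$ in place of $\mu A$ and $z_0$ not an eigenvalue. It extends to step functions by multiplication and to all $V$ by norm limits. Deforming $V$ to zero shows that
\[
Q_{\mu(t_*)}U(t_*,0):\HH_-\to\Ran Q_{\mu(t_*)}
\]
has the same index as $Q_{\mu(t_*)}$. In the same way $P^-U(t,0)P^-$ has index zero.

Since $\mu(t_*)>\lambda_c$, the kernel of the displayed operator has dimension at least $n$. If $\mu(t_*)$ lies in a high window of multiplicity $r$, the dimension is at least $n+r$. In that case we impose the $r$ further linear conditions $a(t_*)=0$.

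We obtain an $n$-dimensional space $\mathcal L$. For a unit vector $f\in\mathcal L$, the vector $\chi=U(t_*,0)f$ satisfies $\chi=P_{\mu(t_*)}\chi$, and its coordinates have size $Z=Z^\flat$. Lemma \ref{escape} and \eqref{good} give \eqref{anyeq}. \qed

\subsection{Sharpness: proof of Theorem \ref{sharp}}

We begin with two estimates for (a) and (b). Let $\phi$ be a unit eigenvector of $D_{\bar\mu}$ for $E(\bar\mu)$, with $\bar\mu<\lambda_c$ close to $\lambda_c$. Then $u=w\phi$ has $\|u\|^2=E'(\bar\mu)\asymp1$. Let $\mu\ne\lambda_c$ be close to $\lambda_c$. For small $k>0$, the spectral measure of $A\phi$ for $D_\mu$ has at $x=\sqrt{1+k^2}$ the density
\[
\varrho=\pi^{-1}\big\|(-\im K)^{1/2}(1-\mu K)^{-1}u\big\|^2,\qquad K=K(-ik).
\]
We have $\|\im K\|=O(k)$. On $\Ran\mathcal P(-ik)$ the operator $K$ is the scalar $1/m(-ik)$, whose imaginary part has size $\asymp k^3$. By \eqref{flat}, $(1-\mathcal P(-ik))u=O(k^2+\lambda_c-\bar\mu)$. Hence
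\begin{equation}\label{dens}
\sqrt\varrho=\frac{\varrho_0\,k^{3/2}}{|m(-ik)-\mu|}+O\big(k^{1/2}(k^2+\lambda_c-\bar\mu)\big),\qquad c\le\varrho_0\le C .
\end{equation}
Since $(D_\mu-E(\bar\mu))\phi=(\mu-\bar\mu)A\phi$, the density for $\phi$ itself is
\begin{equation}\label{dens2}
(\mu-\bar\mu)^2\,\varrho\,/\,(x-E(\bar\mu))^2 .
\end{equation}

Transport eigenvectors by $\partial_\mu\phi_\mu=(E-D_\mu)^{-1}(1-\Pi_\mu)A\phi_\mu$. For $\mu=\bar\mu=\lambda_c-d$ we have $|m(-ik)-\mu|\asymp k^2+d$, so
\begin{equation}\label{deriv}
\|\partial_\mu\phi_\mu\|^2\le C+C\int_0^1\frac{k^4\,dk}{(k^2+d)^4}\le Cd^{-3/2}.
\end{equation}
In particular $\Pi_\mu$ has a norm limit $\Pi_c$ as $\mu\uparrow\lambda_c$. Formulas \eqref{dens} and \eqref{dens2} extend to $\bar\mu=\lambda_c$ and $\phi\in\Ran\Pi_c$.

\medskip\noindent\textbf{Proof of (a).}
Let $d=\theta\sqrt\epsilon$ with a small fixed $\theta$. Raise $\mu$ very slowly from $\mu_0$ to $\lambda_c-2d$. Raise it further to $\lambda_c-d$ with speed $\epsilon$, and then lower it very slowly to $\mu_0$. This switching has $I_1=0$ and slowness $\asymp\epsilon$. By \eqref{adiab}, the outer ramps cause arbitrarily small errors.

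Let $[s_1,s_2]$ be the middle ramp, and let $\tilde U$ be the propagator of $D_\mu-E(\mu)$. Let $\phi_1$ and $\phi_2$ be the values of a transported unit eigenvector at $s_1$ and $s_2$. Then
\[
\tilde U(s_2,s_1)\phi_1-\phi_1=\int\big(1-\tilde U(s_2,s)\big)\,\partial_\mu\phi_\mu\,d\mu(s).
\]
Let $\chi$ be the unit vector in the direction of $1_{[1,1+d]}(D_{\lambda_c-d})\phi_1$. By \eqref{dens} and \eqref{dens2}, $\langle\chi,\phi_1\rangle\ge cd^{1/4}$. On the ramp $\|(D_\mu-E(\mu))\chi\|\le Cd$, so $\|\tilde U(s,s_2)\chi-\chi\|\le Cd^2/\epsilon=C\theta^2$. With \eqref{deriv} we get
\[
|\langle\chi,\tilde U(s_2,s_1)\phi_1\rangle|\ge(c-C\theta^2)\,d^{1/4}.
\]
Since $\Pi_{\lambda_c-d}\chi=0$, the probability lost is at least $cd^{1/2}\asymp\epsilon^{1/4}$. \qed

\medskip
For (b) and (c), fix $\mu_*>\lambda_c$ in the window with $\|Q_{\mu_*}-Q_{\lambda_c}\|<1/20$. Write $D_*$, $P_*$, $Q_*$ for the operators at $\mu_*$. Raise $\mu$ very slowly from $0$ to $\lambda_c-d$, jump to $\mu_*$, wait for a time $T$, jump back, and lower $\mu$ very slowly to $0$. There is no critical coupling below $\lambda_c$. So by \eqref{adiab} the ramps identify $\HH_-$, with arbitrary accuracy, with the range of $1_{(-\infty,1)}(D_{\lambda_c-d})$.

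\medskip\noindent\textbf{Proof of (b).}
As $d\to0$, this projection tends to $Q^c=Q_{\lambda_c}+\Pi_c$. Up to unitary factors, $P^-UP^-$ then tends to $S_0+S_1$ on $\Ran Q^c$, where
\[
S_0=Q^cQ_*e^{-iTD_*}Q^c,\qquad S_1=Q^cP_*e^{-iTD_*}Q^c .
\]
The time $t_*$ in \eqref{good} lies on the plateau. So Lemma \ref{escape}, applied to $P_*U(t_*,0)f$, gives $\|S_1\|\le CT^{-1/2}$.

The map $Q_*:\Ran Q^c\to\Ran Q_*$ is onto, with an $n$-dimensional kernel $\mathcal X$. Thus $S_0$ vanishes on $\mathcal X$, has range in $\mathcal X^\perp$, and is bounded below on $\mathcal X^\perp$ uniformly in $T$.

Suppose that $S_0+S_1$ is $o(T^{-1/2})$ on some $n$-dimensional subspace, for $T\to\infty$. The unit vectors of this subspace then have $\mathcal X^\perp$-components $O(T^{-1/2})$. Projecting onto $\mathcal X$, we find
\[
\langle\chi,e^{-iTD_*}\chi\rangle=\langle\chi,S_1\chi\rangle=o(T^{-1/2})\qquad(\chi\in\mathcal X).
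\]
By the Poisson kernel, as $s\to0$,
\begin{equation}\label{contra}
\|1_{[1,1+s]}(D_*)\chi\|^2\le Cs\int_0^\infty e^{-sT}|\langle\chi,e^{-iTD_*}\chi\rangle|\,dT=o(s^{1/2}).
\end{equation}
On the other hand, a nonzero $\chi\in\mathcal X$ equals $\Pi_c\chi+(P_*-P_{\lambda_c})\chi$, and so $\Pi_c\chi\ne0$. By \eqref{dens} and \eqref{dens2}, the first term has spectral mass at least $cs^{1/2}$ in $[1,1+s]$. The second term lies in $\Ran W$. It has mass $O(s)$, since \eqref{BS} is bounded near $z=1$ for $\mu=\mu_*$. This contradicts \eqref{contra}. \qed

\medskip\noindent\textbf{Proof of (c).}
Some branch has $E_j'\to0$. Its unit eigenvectors $\phi_d$ at coupling $\lambda_c-d$ satisfy $\|w\phi_d\|^2=E_j'\to0$, and hence $\|(D_*-1)\phi_d\|\to0$. For fixed $T$ and small $d$, the projection $Q_{\lambda_c-d}+|\phi_d\rangle\langle\phi_d|$ therefore commutes with $e^{-iTD_*}$ up to an error $1/4$. Its range has codimension $n-1$ in the range of $1_{(-\infty,1)}(D_{\lambda_c-d})$. Every $n$-dimensional subspace of the latter thus contains a unit vector that returns to it with amplitude at least $3/4$. Taking the ramps slow enough proves the claim. \qed

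\end{document}
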